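\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=6in, textheight=8.5in, centering]{geometry}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cB{\mathcal{B}}
\def\bn{\mathbf{n}}
\def\bt{\mathbf{t}}
\def\cc{\mathsf{c}}
\def\sn{\mathsf{s}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodicity of inverse magnetic billiards]
{Chaos from the corners: ergodicity of inverse magnetic billiards in polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an inverse magnetic billiard a charged particle moves along straight lines
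inside a table and along circles of radius $r$ outside it. We show that on
every rational convex polygon this system is hyperbolic and Bernoulli for all
sufficiently small $r$, although the ordinary billiard obtained at $r=0$ has
zero entropy and is not ergodic. On an arbitrary convex polygon the entropy
is positive for small $r$, and has order $r\log(1/r)$. For the unit square
the Bernoulli property holds whenever $r<\sqrt2/4$, and this constant is
sharp. To our knowledge these are the first convex tables on which an inverse
magnetic billiard is proved to be ergodic, or to have positive metric entropy.
\end{abstract}

\maketitle

\section{Introduction}

Both classical mechanisms of chaos in billiards, dispersing \cite{Si70} and
defocusing \cite{Bu79}, require a curved wall. Polygons lie at the opposite
end of the theory. Their billiards have zero entropy \cite{BKM}. If a polygon
is {\it rational}, that is, if its angles are rational multiples of $\pi$,
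then each orbit takes only finitely many directions and the billiard map is
not ergodic.

A magnetic field bends the trajectories instead of the walls. Billiards with
a field inside the table can be hyperbolic \cite{Ta97}, but flat walls are
not favorable to this: Berglund and Kunz \cite{BK} found stable periodic
orbits in the square for arbitrarily strong fields. One may also remove the
walls and let the field confine the particle. If the field vanishes in a
domain and is constant outside, then a particle leaving the domain is brought
back along an arc of a Larmor circle. V\"or\"os, Tasn\'adi, Cserti and
Pollner \cite{VTCP} named this model the {\it inverse magnetic billiard}. It
is the classical counterpart of a magnetic quantum dot, and it becomes the
ordinary billiard when the Larmor radius $r$ tends to zero.

It is natural to ask whether a convex inverse magnetic billiard can be
ergodic. The first candidate was the stadium, but the computations in
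\cite{VTCP} show that its phase space becomes mixed at finite fields. The
rigorous theory was developed by Gasiorek \cite{Ga21,Ga22}, who studied the
twist property, periodic orbits, their linear stability and caustics for
smooth convex tables. Perico \cite{Pe20} considered the square. He found
periodic orbits, and left open the classification of those which go around
corners. In a related model Casati and Prosen \cite{CP} combined flat
magnetic boundaries with a circular scatterer, and pointed out that
Sina\v{\i}'s argument extends to this setting. There the chaos is produced by
the scatterer. We know of no convex table for which ergodicity, or even
positivity of the metric entropy, has been proved at any $r>0$.

In this paper we prove ergodicity for all rational convex polygons in a
strong field, and positivity of the entropy for all convex polygons. Thus a
finite field, which appears to destroy the ergodicity of the stadium,
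{\it creates} ergodicity in the square.

The source of hyperbolicity is that an arc going around a corner acts as a
lens of strength at least $1/r$, up to a constant. The difficulty is that an
orbit can go around the same corner arbitrarily many times in a row, with
arbitrarily short flights in between, so these lenses are not far from each
other. Moreover, the arcs along a side contribute optical lengths of either
sign. We pass to an induced map and contract each block of the resulting
continued fraction before checking the invariance of a cone. This technique
is classical for circular arcs \cite{CM06}, and Bunimovich, Zhang and Zhang
\cite{BZZ} used it for lemon tables, whose focusing walls are not separated
either. Here the contracted lengths turn out to be positive, by an exact
identity valid at every corner (Lemma \ref{short}). To pass from
hyperbolicity to ergodicity we follow the scheme of Sina\v{\i} and Chernov
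\cite{SC87}, as developed in \cite{LW95,DM13}. We give this argument in full.

\subsection{Main results}

Let $P$ be a convex polygon. The particle has unit speed, and outside $P$ it
moves counterclockwise along circles of radius $r$. Let $\cM$ be the set of
oriented lines meeting the interior of $P$. The {\it inverse magnetic
billiard map} $T$ sends the line of one flight inside $P$ to the line of the
next. It preserves the standard measure $\mu$ on lines. Entropy and the
Bernoulli property refer to $\mu/\mu(\cM)$, and $T$ is called
{\it hyperbolic} if its Lyapunov exponents are nonzero almost everywhere. We
always assume the following.

\vskip.1in
\noindent\textbf{(A0)} The distance from each vertex to each side not
containing it is greater than $2r$.
\vskip.1in

An arc then either returns to the side from which it left, or goes around one
vertex. We call it a {\it hop} in the first case and a {\it turn} in the
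second. Our general criterion involves two more assumptions,
\textbf{(A1)} and \textbf{(A2)}, which are stated in \S\ref{assumption}.

\begin{thm}\label{general}
Suppose that $(P,r)$ satisfies \textbf{(A0)}--\textbf{(A2)}. Then almost
every orbit which makes a turn has a positive Lyapunov exponent. If $P$ is
rational, then $T$ is hyperbolic and Bernoulli.
\end{thm}

Theorem \ref{general} is proved in \S\ref{provegeneral}.

The assumptions hold for every convex polygon in a strong field. Let $s_P$ be
the smallest sine of an angle of $P$. Let $\ell_P>0$ be the smallest diameter
of a set which meets every member of some family of sides having no common
point. Put
\[ r_0(P)=\frac{\ell_P\,s_P^2}{32\pi}. \]

\begin{thm}\label{main}
Let $P$ be a convex polygon and $0<r<r_0(P)$.
\begin{enumerate}
\item If $P$ is rational, then $T$ is hyperbolic and Bernoulli.
\item For every $P$ the entropy of $T$ is positive. As $r\to0$, it stays
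    between two positive multiples of $r\log(1/r)$.
\item Among all such pairs $(P,r)$ with a given number of vertices, those
    for which $T$ is hyperbolic and Bernoulli form a dense $G_\delta$ set.
\end{enumerate}
\end{thm}

For the square we can locate the first loss of ergodicity exactly.

\begin{thm}\label{square}
Let $P$ be the unit square. Then $T$ is hyperbolic and Bernoulli for all
$0<r<\sqrt2/4$. For each $\eps>0$, it is non-ergodic for a set of
$r\in(\sqrt2/4,\sqrt2/4+\eps)$ of positive Lebesgue measure.
\end{thm}

Theorem \ref{main} is proved in \S\ref{provemain}, and Theorem \ref{square}
in \S\ref{provesquare} and Appendix \ref{islands}.

\begin{remark}
When $T$ is ergodic, so is the flow on the set of trajectories that enter
$P$, since it is a suspension over $T$.
\end{remark}

Rationality enters only through Lemma \ref{directions}, which controls the
orbits that never turn. We have not proved ergodicity for every irrational
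polygon, but we expect it.

\begin{conj}
The map $T$ is Bernoulli for every convex polygon $P$ and every $r<r_0(P)$.
\end{conj}

The symbols used in more than one section are collected below. The letters
$c,C$ denote positive constants which may change from line to line.

\begin{center}
Notation
\end{center}
\begin{flushleft}
\begin{tabular}{l p{4.6in}}
$(\phi,p)$ & the coordinates of an oriented line.\\
$\omega$, $J$ & the angular and transversal components of a tangent vector.\\
$\cS^\pm$ & the sets where $T^{\pm1}$ is not defined.\\
$e^-$, $e^+$, $\alpha$ & the sides ending and starting at a vertex $V$, and
the exterior angle at $V$.\\
$\Sigma=\bigcup_V\Sigma_V$ & the lines followed by a turn, grouped by vertex.\\
$\theta^-$, $\theta^+$ & the exit and entry angles of a turn.\\
$f^\pm$, $g$ & the optical parameters of a turn, see \eqref{fg}.\\
$L$, $\Delta$ & the optical and reduced lengths, see \eqref{L} and \eqref{Delta}.\\
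$I$ & the function $g\cdot(|\omega^+|-|\omega^-|)$, which defines the cone $I\ge0$.
\end{tabular}
\end{flushleft}

\section{Preliminaries for inverse magnetic billiards in polygons}

An oriented line has a direction $v=(\cos\phi,\sin\phi)$, a left normal
$\nu=(-\sin\phi,\cos\phi)$ and an equation $\la z,\nu\ra=p$. We set
$d\mu=d\phi\,dp$, and give tangent vectors the norm $|d\phi|+|dp|$. For a
tangent vector and a point $z$ of the line, put
\[ \omega=d\phi,\qquad J(z)=dp+\la z,v\ra\,d\phi. \]
Thus $J(z)$ is the transversal displacement of the line at $z$, and
$J(z+\tau v)=J(z)+\tau\omega$. For $z\in P$ the norm is uniformly equivalent
to $|\omega|+|J(z)|$.

Orient $\partial P$ counterclockwise. Consider a side with unit direction
$\bt$, polar angle $\beta$ and inner normal $\bn$. A line leaving $P$ through
this side has $\phi=\beta-\theta$, and a line entering through it has
$\phi=\beta+\theta$, where $\theta\in(0,\pi)$ is the {\it exit} or
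{\it entry angle}. If $z$ is the crossing point, the adjoining arc has its
center at $\zeta=z+r\nu$. In both cases
\begin{equation}\label{center}
\la \zeta-z,\bn\ra=r\cos\theta,\qquad J(z)=\la d\zeta,\nu\ra .
\end{equation}

Let $a$ be the distance from the exit point of a line to the terminal vertex
$V$ of the side, with $a=0$ for an exit at a vertex. The circle meets the
line of that side again at $z+2r\sin\theta\,\bt$. If $a>2r\sin\theta$, the
arc is a hop, and the particle re-enters with the same angle $\theta$. If
$0<a<2r\sin\theta$, then $V$ is inside the circle. By \textbf{(A0)} the
circle then meets $\partial P$ once on the side $e^-$ ending at $V$, once on
the side $e^+$ starting at $V$, and nowhere else. The arc is a turn at $V$.

In the same way, let $b$ be the distance from the entry point to the initial
vertex of the side, with $b=0$ for an entry at a vertex. The preceding arc is
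a hop if $b>2r\sin\theta$, and a turn if $0<b<2r\sin\theta$. Put
\[ \cS^+=\{a=0\}\cup\{a=2r\sin\theta\},\qquad
   \cS^-=\{b=0\}\cup\{b=2r\sin\theta\}, \]
with the exit and the entry angle respectively. Then
$T:\cM\setminus\cS^+\to\cM\setminus\cS^-$ is an analytic diffeomorphism. The
sets $\cS^\pm$ are contained in finitely many graphs
\begin{equation}\label{graphs}
p=\la V,\nu\ra,\qquad p=\la V,\nu\ra-2r\sin^2(\phi-\beta).
\end{equation}

Reflecting the plane and reversing time gives the inverse magnetic billiard
in the mirror image of $P$. This operation interchanges exits with entries,
$a$ with $b$, and $\cS^+$ with $\cS^-$. We refer to it as {\it symmetry}. All
our assumptions are invariant under it.

Let $\Sigma_V$ be the set of lines followed by a turn at $V$, and let
$\Sigma=\bigcup_V\Sigma_V$. We identify such a line with its turn. Turns at
$V$ are parametrized by their centers, which fill the disk $|\zeta-V|<r$.
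Hence $\Sigma_V$ is open and connected. By \eqref{center}, the exit angle
$\theta^-$ and the entry angle $\theta^+$ of the turn are coordinates on
$\Sigma_V$. With $\alpha\in(0,\pi)$ the exterior angle at $V$, define
\begin{equation}\label{fg}
g=\frac{r\sin\theta^-\sin\theta^+}{\sin\alpha},\qquad
f^\pm=\frac{r\sin\theta^\pm\sin(\alpha+\theta^\pm)}{\sin\alpha}.
\end{equation}
Note that $0<g\le r/s_P$ and $|f^\pm|\le r/s_P$.

The derivative of $T$ was computed for smooth tables in \cite{Ga21}. We need
it in the following form.

\begin{lem}\label{derivative}
Let $(\omega^-,J^-)$ and $(\omega^+,J^+)$ describe a tangent vector at the
beginning of an arc and its image at the end. For a hop with angle $\theta$,
\begin{equation}\label{hop}
(\omega^+,J^+)=-(\omega^-,\ J^--r\sin2\theta\cdot\omega^-).
\end{equation}
For a turn, $\omega^\pm=\pm d\theta^\pm$ and
\begin{equation}\label{turn}
J^-=f^-\omega^-+g\,\omega^+,\qquad J^+=-f^+\omega^+-g\,\omega^-.
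\end{equation}
\end{lem}

\begin{proof}
In both cases $\omega^\pm=\pm d\theta^\pm$, and \eqref{center} gives
$\la d\zeta,\bn^\pm\ra=\mp r\sin\theta^\pm\,\omega^\pm$. For a hop,
$\theta^+=\theta^-$ and $\nu^-+\nu^+=2\cos\theta\,\bn$. For a turn,
\[ \sin\alpha\cdot\nu^\pm=\sin(\alpha+\theta^\pm)\,\bn^\pm-\sin\theta^\pm\,\bn^\mp . \]
It remains to take scalar products with $d\zeta$.
\end{proof}

In particular $T$ preserves $\mu$. On $\Sigma_V$ we have
$d\mu=g\,d\theta^-d\theta^+$, which is $1/r$ times the area element in the
disk of centers. So $\mu(\Sigma_V)=\pi r$.

The map $T$ is semialgebraic in the variables $(\cos\phi,\sin\phi,p)$. By the
\L ojasiewicz inequality \cite{BCR}, the first and second derivatives of
$T^{\pm1}$ are bounded by a negative power of the distance to
$\partial\cM\cup\cS^\pm$. The $\eps$-neighborhood of this set has measure
$O(\eps)$, so $\log^+\|DT^{\pm1}\|$ is integrable. These are the hypotheses
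of Katok and Strelcyn. We denote by $\chi(x)$ the larger Lyapunov exponent,
and recall what we need from their theory.

\begin{pro}[\cite{KS86}; for (4) see also \cite{CH96,OW98}]\label{KS}
The following statements hold, also with stable and unstable interchanged and
time reversed.
\begin{enumerate}
\item Almost every $x$ with $\chi(x)>0$ has a local unstable manifold
    $W^u_{\rm loc}(x)$. It is a $C^1$ arc depending measurably on $x$. All
    $T^{-n}$, $n\ge0$, are defined on it, and contract it and its tangent
    vectors exponentially. The unstable manifold of $x$ is
    $\bigcup_n T^nW^u_{\rm loc}(T^{-n}x)$.
\item (Absolute continuity.) A null set meets the unstable manifold of
    almost every such point in a set of zero length. If the stable manifolds
    of the points of a set of positive measure cross a $C^1$ curve
    transversally, then the crossing points form a set of positive length.
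\item The entropy of $T$ is the mean value of $\chi$.
\item If $T$ is hyperbolic and all its powers are ergodic, then $T$ is
    Bernoulli.
\end{enumerate}
\end{pro}

\section{Continued fractions for the corner map}

\subsection{The induced map on $\Sigma$}

A {\it run} is a sequence of $k\ge1$ consecutive flights joined by hops, with
no endpoint at a vertex. If the flights have lengths $\tau_i$ and the hops
have angles $\vartheta_i$, the {\it optical length} of the run is
\begin{equation}\label{L}
L=\sum_{i=1}^k\tau_i-r\sum_{i=1}^{k-1}\sin2\vartheta_i .
\end{equation}
By \eqref{hop}, the run acts on tangent vectors by
$(\omega,J)\mapsto\pm(\omega,J+L\omega)$.

\begin{definition}
A {\it passage} is the run between two consecutive turns $x_0$ and
$x_1=T^kx_0$. It is {\it short} if $k=1$ and the two turns are at the same
vertex, and {\it long} otherwise. Its {\it reduced length} is
\begin{equation}\label{Delta}
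\Delta=L-f_0^+-f_1^--g_0-g_1,
\end{equation}
where a subscript $i$ refers to the turn $x_i$.
\end{definition}

For a tangent vector at a turn, put $I=g\cdot(|\omega^+|-|\omega^-|)$.

\begin{lem}\label{reduce}
Along a passage with $\Delta>0$, every tangent vector satisfies
\begin{equation}\label{monotone}
|\omega_1^-|=|\omega_0^+|,\qquad I_1\ge I_0+\Delta\,|\omega_0^+| .
\end{equation}
\end{lem}

\begin{proof}
We have $(\omega_1^-,J_1^-)=\pm(\omega_0^+,J_0^++L\omega_0^+)$. Substituting
\eqref{turn} gives
\begin{equation}\label{three}
\pm g_1\omega_1^+=(\Delta+g_0+g_1)\,\omega_0^+-g_0\,\omega_0^- ,
\end{equation}
and \eqref{monotone} follows from the triangle inequality.
\end{proof}

\begin{remark}
In the worst case, when equality holds in \eqref{monotone}, the ratio
$\cB=|\omega^+|/I$ evolves by
\[ \cB_1=\frac1{g_1}+\cfrac{1}{\Delta+\cfrac1{\cB_0}}\,. \]
This is Sina\v{\i}'s continued fraction for a {\it dispersing} billiard with
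free paths $\Delta$ and reflection parameters $1/g$. So hyperbolicity comes
down to the sign of $\Delta$.
\end{remark}

\subsection{Orbits near a single corner}

The two lemmas below require nothing beyond \textbf{(A0)}.

\begin{lem}\label{short}
Consider a short passage at $V$, and let $h>0$ be the distance from $V$ to
the line of its flight. Then $\Delta\ge h^2\sin\alpha/(2r)$.
\end{lem}

\begin{proof}
The flight goes from $e^+$ to $e^-$. Let $\tau$ be its length, and write
$\theta=\theta_0^+$, $\theta'=\theta_1^-$. Then
$\theta+\theta'=2\pi-\alpha$, so
$f_0^+=f_1^-=-r\sin\theta\sin\theta'/\sin\alpha$ and
\begin{equation}\label{short1}
\Delta\sin\alpha=\tau\sin\alpha+r\sin\theta\,(\sin\theta'-\sin\theta_0^-)
+r\sin\theta'\,(\sin\theta-\sin\theta_1^+).
\end{equation}
The centers of the two turns differ by $\tau v$. Projecting on $\bn^-$ and
$\bn^+$, we get
\[ r(\cos\theta'-\cos\theta_0^-)=-\tau\sin\theta',\qquad
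   r(\cos\theta-\cos\theta_1^+)=-\tau\sin\theta . \]
Let $\psi_i=\theta_i^-+\alpha+\theta_i^+$ be the rotation of the velocity
during the turn $x_i$. Then $\cos\psi_0=\cos(\theta'-\theta_0^-)$ and
$\cos\psi_1=\cos(\theta-\theta_1^+)$. The identity
\[ 1-\cos(u-u')=\sin u\,(\sin u-\sin u')+\cos u\,(\cos u-\cos u') \]
now yields
\[ r(\sin\theta'-\sin\theta_0^-)=\tau\cos\theta'+\frac{r(1-\cos\psi_0)}{\sin\theta'},
\qquad
r(\sin\theta-\sin\theta_1^+)=\tau\cos\theta+\frac{r(1-\cos\psi_1)}{\sin\theta}. \]
Insert these in \eqref{short1}. Since $\sin(\theta+\theta')=-\sin\alpha$, the
terms containing $\tau$ cancel, and
\begin{equation}\label{identity}
\Delta\sin\alpha=r\,\frac{\sin\theta}{\sin\theta'}\,(1-\cos\psi_0)
+r\,\frac{\sin\theta'}{\sin\theta}\,(1-\cos\psi_1).
\end{equation}
The chord of the first turn has squared length $2r^2(1-\cos\psi_0)$. It joins
a point of $e^-$ to a point at distance $b\sin\alpha$ from the line of $e^-$,
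where $b=h/\sin\theta$. So the first term in \eqref{identity} is at least
$h^2\sin^2\alpha/(2r)$.
\end{proof}

The next lemma shows that the turns made during one visit to a corner are
consecutive.

\begin{lem}\label{wedge}
Let $\gamma=\pi-\alpha$ be the interior angle at $V$.
\begin{enumerate}
\item A run with all its endpoints on $e^-\cup e^+$ has fewer than
    $\pi/\gamma$ flights.
\item Suppose that a turn at $V$ is followed by a flight to $e^-$, with entry
    angle $\theta$ and exit angle $\theta'$, and then by a hop. Then
    $\sin\theta'<\sin\theta$, and the orbit does not turn at $V$ again before
    visiting a third side.
\end{enumerate}
\end{lem}

\begin{proof}
To a crossing with angle $\vartheta$ assign the number $u=\vartheta$ on $e^-$
and $u=\pi-\vartheta$ on $e^+$. A hop preserves $u$, and a flight between the
two sides, in either direction, increases it by $\gamma$. As $0<u<\pi$, this
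proves (1).

In (2), follow the orbit while it stays on these two sides. Let
$u_i=\pi-\theta+i\gamma$ be the value of $u$ at the start of the $i$-th
flight, $i\ge0$, and let $h_i$ be the distance from $V$ to the line of that
flight. Then $h_0<2r\sin^2u_0$. A hop gives
$h_i=h_{i-1}+(-1)^i\,2r\sin^2u_i$, because it moves toward $V$ on $e^-$ and
away from $V$ on $e^+$. For odd $i$, the $i$-th arc is a hop exactly when
$d_i:=h_{i-1}-2r\sin^2u_i>0$.

Since $d_1>0$, we have $\sin u_1<\sin u_0$, which is the first assertion. It
forces $u_1>\pi/2$, so $\sin u_i$ keeps decreasing. Hence
$d_{i+2}=d_i+2r(\sin^2u_{i+1}-\sin^2u_{i+2})>d_i>0$ for odd $i$.
\end{proof}

\section{Hyperbolicity and ergodicity of inverse magnetic billiards}

\subsection{The assumptions and their consequences}\label{assumption}

We require that there be constants $c_0,C_0>0$ with the following properties.

\vskip.1in
\noindent\textbf{(A1)} Every run with $k$ flights has $L\ge c_0k-C_0$.

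\noindent\textbf{(A2)} Every long passage with $k$ flights has $\Delta\ge c_0k$.
\vskip.1in

They are assumed until the end of \S\ref{provegeneral}. For $x\in\Sigma_V$
let $h(x)$ be the distance from $V$ to the line $x$, and put
\[ \lambda(x)=1+\frac1{g(x)}\min\Big\{c_0,\ \frac{h(x)^2\sin\alpha}{2r}\Big\}. \]
This function is continuous on $\Sigma$ and greater than $1$.

\begin{pro}\label{growth}
Let $x_0,x_1,\dots$ be consecutive turns of an orbit, and consider a tangent
vector at $x_0$ with $I_0\ge0$. Then $I_i$ and $|\omega_i^+|$ are
nondecreasing in $i$, and
\begin{equation}\label{expand}
|\omega_i^+|\ge\lambda(x_i)\,|\omega_i^-|=\lambda(x_i)\,|\omega_{i-1}^+|
\qquad(i\ge1).
\end{equation}
Suppose that the passage from $x_0$ to $x_1$ has $k$ flights and reduced
length $\Delta$. Let $\xi$ be the image of the vector at any line of this
passage. If $x_l=T^jx_1$ with $j\ge0$, then
\begin{equation}\label{norms}
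\|\xi\|\le C|\omega_1^+|,\qquad j\,\|\xi\|\le C\,\frac{k}{\Delta}\,|\omega_l^+| .
\end{equation}
\end{pro}

\begin{proof}
The assertions up to \eqref{expand} follow from \textbf{(A2)} and Lemmas
\ref{reduce} and \ref{short}. By \eqref{turn} we have
$|J_0^+|\le C|\omega_0^+|$, so
\begin{equation}\label{norm1}
\|\xi\|\le Ck|\omega_0^+|\le Ck\,I_1/\Delta .
\end{equation}
For a short passage $k=1$. For a long one $k/\Delta\le1/c_0$, and always
$I_i\le C|\omega_i^+|$. This gives the first inequality in \eqref{norms}.

Let the passage from $x_i$ to $x_{i+1}$, $i\ge1$, have $k_i$ flights and
reduced length $\Delta_i$. By \eqref{monotone},
$I_{i+1}\ge(1+c\Delta_i)I_i\ge ck_iI_1$. Therefore
$|\omega_{i+1}^+|-|\omega_i^+|=I_{i+1}/g_{i+1}\ge ck_iI_1$. Summation gives
$|\omega_l^+|\ge cjI_1$, and we conclude by \eqref{norm1}.
\end{proof}

Next we consider the orbits which avoid the corners for a long time. Let
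$\Phi_k$ be the closure of the set of directions of the lines followed by $k$
consecutive hops. The proof below adapts the strip argument for ordinary
polygonal billiards, see \cite{GKT}.

\begin{lem}\label{directions}
If $P$ is rational, then $\bigcap_k\Phi_k$ is countable. Consequently the
length $|\Phi_k|$ tends to zero, and almost every orbit makes a turn.
\end{lem}

\begin{proof}
By \eqref{center}, a hop on a side containing the point $V$ is given by
\begin{equation}\label{hopmap}
(\phi,p)\mapsto\big(2\beta-\phi,\
-p+2\la V,\bn\ra\cos(\beta-\phi)-2r\sin^2(\beta-\phi)\big).
\end{equation}
It preserves the distance between parallel lines. The reflections
$\phi\mapsto2\beta-\phi$ generate a finite group $G$. Take
$\phi\in\bigcap_k\Phi_k$. Discarding finitely many values, we may assume that
no direction in $G\phi$ is parallel to a side.

Choose longer and longer runs whose initial directions tend to $\phi$, and
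pass to a diagonal subsequence. In the limit we get sides $e_i$ and lines
$y_i=(\phi_i,p_i)$, $i\ge0$, related by \eqref{hopmap}, with
$\phi_i\in G\phi$ and $p_i$ bounded. The line $y_i$ crosses $e_i$ outward at
a point with $a\ge2r\sin\theta$. Thus the terminal vertex $V$ of $e_i$
satisfies $\la V,\nu\ra-p_i=a\sin\theta\ge\eta$, where $\eta>0$ does not
depend on $i$.

The sides crossed outward in a given direction form a chain along which
$\la z,\nu\ra$ increases. It follows that if $\phi_i=\phi_j$ and
$|p_i-p_j|<\eta$, then $e_i=e_j$. In that case $y_{i+1}$ and $y_{j+1}$ are in
the same relative position. By the pigeonhole principle such a pair exists
with $j-i$ positive and even. So the sequence of sides is periodic from $i$
on, with period $j-i$.

The composition of the maps \eqref{hopmap} over this period has the form
$(\phi,p)\mapsto(\phi,p+H(\phi))$, where the trigonometric polynomial $H$
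depends only on the word $e_i\cdots e_{j-1}$. Since the $p$-coordinates are
bounded, $H(\phi_i)=0$. On the other hand, an approximating run that follows
$m$ periods has optical length $mH'+O(1)$, so $H\not\equiv0$ by
\textbf{(A1)}. There are countably many words, and each allows finitely many
values of $\phi$.
\end{proof}

\subsection{Local ergodicity}\label{local}

In this subsection $P$ is rational. Fix a closed square $U\subset\Sigma_V$ in
the coordinates $(\theta^-,\theta^+)$, and a closed square
$U'\subset\Sigma_V$ containing $U$ in its interior. Put
$\sigma=\max_{U'}\lambda^{-1}<1$. A {\it $u$-curve} is a graph over
$\theta^+$ with Lipschitz constant $\sigma$, and an {\it $s$-curve} is such a
graph over $\theta^-$. For $N\ge0$ let
\[ \Gamma_N^\mp=U'\cap\bigcup_{0\le n\le N}T^{\pm n}\cS^\mp . \]
These sets are compact, since they are the parts of $U'$ where
$T^{\mp(N+1)}$ is not defined.

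\begin{lem}\label{align}
Near each of its points, with finitely many exceptions, the set
$\Gamma_N^-\cup\Gamma_N^+$ is either a single $u$-curve disjoint from
$\Gamma_N^+$, or a single $s$-curve disjoint from $\Gamma_N^-$.
\end{lem}

\begin{proof}
The sets are semialgebraic of dimension at most one, so they are finite
unions of points and analytic arcs. By symmetry, it suffices to show that the
arcs of $U'\cap T^n\cS^-$ satisfy $|d\theta^-|\le\sigma|d\theta^+|$. This
also implies that $\Gamma_N^-\cap\Gamma_N^+$ contains no arc, and hence is
finite.

For $y\in\cS^-$, the circle adjoining the entry point passes through a vertex
$V'$. We regard it as a degenerate turn $x_0$ at $V'$, with angles
$\theta_0^\pm$ defined by $r\cos\theta_0^\pm=\la\zeta-V',\bn^\pm\ra$. When
$y$ moves along $\cS^-$, the vector $\zeta-V'$ rotates and has length $r$. So
$\theta_0^\pm$ are the angles between this vector and $\bn^\pm$. Except at
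finitely many points, this gives $|d\theta_0^-|=|d\theta_0^+|$, that is,
$I_0=0$.

A small parallel translation of $y$ makes $0<b<2r\sin\theta$, and does not
change the types of the arcs up to the turn $T^ny$. Hence \eqref{turn} and
the lower bounds on $\Delta$ hold for $x_0$ by continuity. Now
\eqref{expand} gives the required inequality.
\end{proof}

By \eqref{expand}, $\chi$ is at least the Birkhoff average of
$\mathbf 1_\Sigma\log\lambda$. So $\chi>0$ almost everywhere on $\Sigma$, and
Proposition \ref{KS} applies there. A vector tangent to an unstable manifold
has $I\ge0$ at every turn. Otherwise the symmetric version of Proposition
\ref{growth} would keep $|\omega|$ bounded away from zero in the past. In
particular, the arcs of unstable manifolds in $U'$ are $u$-curves.

Let $\delta>0$ be smaller than the distance from $U$ to $\partial U'$. We
call the length of the projection of a $u$-curve to the $\theta^+$-axis its
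{\it extent}. Suppose that an arc of an unstable manifold starts at $x\in U$
and has extent at most $\delta$. By Proposition \ref{growth}, whenever
$T^{-n}x\in U$, the $n$-th preimage of the arc lies in $U'$. Moreover, from
each such visit to the preceding one its extent is multiplied by at most
$\sigma$.

For almost every $x\in U$, recurrence provides $\rho>0$ and arbitrarily large
$n_*$ such that $T^{-n_*}x\in U$ and $W^u_{\rm loc}(T^{-n_*}x)$ has extent at
least $\rho$ on both sides. Fix a large $n_*$ of this kind, and follow
$T^{n_*}W^u_{\rm loc}(T^{-n_*}x)$ from $x$ in either direction, up to extent
$\delta$. The preimage of the arc so traced has extent less than $\rho$. So
we can be stopped earlier only at a point where $T^{-n_*}$ is not defined,
that is, at a point of $T^n\cS^-$ for some $n\ge0$. We call the union of the
two arcs the {\it unstable $\delta$-leaf} of $x$, and say that it is
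{\it cut at time $n$} if one of them stops on $T^n\cS^-$. Stable leaves are
defined by symmetry.

\begin{lem}\label{tail}
For every $\eps>0$ there is $N$ such that, for all small $\delta$, the points
of $U$ whose stable or unstable $\delta$-leaf is cut at a time greater than
$N$ lie in a set of measure at most $\eps\delta$.
\end{lem}

\begin{proof}
It is enough to treat unstable leaves. Let $\Phi$ be the union of
$\Phi_{k_0}$ and a neighborhood of the directions parallel to the sides. By
Lemma \ref{directions}, we can make $|\Phi|$ as small as we wish.

Let $W$ be an arc of the leaf of $x$ which stops on $T^n\cS^-$, where
$n>N>k_0$. The curve $T^{-n}W$ joins $y=T^{-n}x$ to a point $y^*\in\cS^-$.
The line $y$ belongs to a passage from a turn $x_0$ to a turn $x_1$. Let
$m+1$ be the number of points of $U$ among $y,Ty,\dots,T^ny$. At least $m$ of
them come strictly after $x_1$. Integrating \eqref{expand} and \eqref{norms}
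along $W$, we get
\begin{equation}\label{tail1}
\dist(y,\cS^-)\le\operatorname{length}(T^{-n}W)\le C\sigma^m\delta .
\end{equation}

Suppose now that $\phi(y)\notin\Phi$. We claim that, for small $\delta$, the
ratio $k/\Delta$ is bounded along $T^{-n}W$ by a constant depending only on
$\Phi$. For a long passage this is \textbf{(A2)}. For a short passage at a
vertex $V'$, the curve lies in $\Sigma_{V'}$. So does $y^*$, because
$y^*\notin\cS^+$. Thus $y^*$ does not pass through $V'$, and it must satisfy
$b=2r\sin\theta$, that is, $h=2r\sin^2\theta$. By \eqref{tail1} and the
choice of $\Phi$, the function $h$ is then bounded below along the curve. The
claim follows from Lemma \ref{short}.

Since $y$ is followed by fewer than $k_0$ hops, $x=T^jx_1$ with $j>N-k_0$.
The second inequality in \eqref{norms} gives
\begin{equation}\label{tail2}
\dist(y,\cS^-)\le C_\Phi\,\delta/(N-k_0)\qquad\text{if }\phi(y)\notin\Phi .
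\end{equation}

For a fixed $m$, the sets of points $y$ arising from different $n$ are
disjoint, since $n$ is the time of the $(m+1)$-th visit of $y$ to $U$. Recall
that $T$ preserves $\mu$ and that $\cS^-$ lies in the graphs \eqref{graphs}.
By \eqref{tail1} and \eqref{tail2}, the points $x$ in question lie in a set
of measure at most
\[ C\delta\sum_{m\ge0}\Big(\sigma^m|\Phi|
+\min\Big\{\sigma^m,\frac{C_\Phi}{N-k_0}\Big\}\Big). \]
It remains to choose first $\Phi$ and then $N$.
\end{proof}

\begin{pro}\label{LET}
For every $q\ge1$, the set $\Sigma_V$ is contained, modulo a null set, in one
ergodic component of $T^q$.
\end{pro}

\begin{proof}
Let $\varphi$ be a continuous function on the closure of $\cM$, and let
$\varphi^\pm$ be its forward and backward Birkhoff averages under $T^q$.
Since $\Sigma_V$ is connected, it suffices to prove that $\varphi^+$ is
almost everywhere constant on $U$.

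Choose $K_1$ and then $K$, depending only on $\sigma$, so that
\[ (1-\sigma^2)(K_1-2)>4,\qquad K_1+2+\sigma(K+1)\le K-1,\qquad (1-\sigma)(K-1)>2 . \]
We work with $K\delta$-leaves. Given $\eps>0$, Lemma \ref{tail} provides $N$
and, for small $\delta$, a set $E\subset U$ of area at most $\eps\delta$ such
that the leaves of the points of $U\setminus E$ exist and can be cut only on
$\Gamma_N^\pm$. Choose $\eps'>0$ so that the $\eps'$-neighborhood of the
exceptional points of Lemma \ref{align} projects to each axis with length
less than $\eps$.

Write $Q(z,t)$ for the coordinate square with center $z$ and half-side
$t\delta$. Consider the points $z$ of the grid $\delta\mathbb Z^2$ with
$Q(z,3K)\subset U$. Call $z$ {\it good} if it is outside the above
neighborhood and $E\cap Q(z,3K)$ has area less than $\delta^2/2$.

\vskip.2cm
\noindent{\it Claim.} If $\delta$ is small and $z$ is good, then $\varphi^+$
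is almost everywhere constant on $Q(z,1)\setminus E$.

\noindent{\it Proof of Claim.} Use the coordinates
$(X,Y)=((\theta^-,\theta^+)-z)/\delta$. By Lemma \ref{align} and compactness,
$Q(z,3K)$ meets $\Gamma_N^-\cup\Gamma_N^+$ within at most one curve. By
symmetry, and since $\varphi^+=\varphi^-$ almost everywhere, we may assume
that it misses $\Gamma_N^+$. Replacing $X$ by $-X$ if necessary, we may also
assume that $X\le\sigma|Y|$ on $\Gamma_N^-\cap Q(z,3K)$.

The stable leaves of the points of $Q(z,1)\setminus E$ are not cut. They are
graphs over intervals containing $[1-K,K-1]$, and they lie in the region
\[ R=\{|Y|\le2+\sigma|X|\}. \]
Let $z'$ be the point $(K_1,0)$, and take $x\in Q(z',1)\setminus E$. On the
unstable leaf of $x$ we have $|Y|\le K+1$ and $|X-K_1|\le2+\sigma|Y|$, hence
$|X|\le K-1$. At an end which is not cut, $|Y|\ge K-1$, and so
$|Y|-\sigma|X|>2$. At an end which is cut,
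$K_1-2-\sigma|Y|\le X\le\sigma|Y|$. This gives $|X|\le\sigma|Y|$ and
$|Y|\ge(K_1-2)/2$, and again $|Y|-\sigma|X|>2$. Thus the leaf runs from below
$R$ to above $R$, and crosses all the stable leaves above transversally.

By Proposition \ref{KS}(2), we can choose $x$ so that
$\varphi^+=\varphi^-=\varphi^-(x)$ at almost every point of its unstable
leaf. As $\varphi^+$ is constant on stable leaves, the second statement of
Proposition \ref{KS}(2) shows that $\varphi^+=\varphi^-(x)$ almost everywhere
on $Q(z,1)\setminus E$. This proves the claim.
\vskip.2cm

The squares $Q(z,1)$ of two adjacent grid points overlap in area $2\delta^2$.
If both points are good, the two constants therefore agree. The condition on
the area of $E$ fails for at most $CK^2\eps/\delta$ grid points. Hence all
but a proportion $C\eps$ of the rows and columns of the grid consist of good
points only, where $C$ does not depend on $\eps$ or $\delta$. These rows and
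columns form a connected set. So $\varphi^+$ is constant on $U$ outside a set
of area $C\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{provegeneral}

By \eqref{expand}, $\chi$ is bounded below by the Birkhoff average of
$\mathbf 1_\Sigma\log\lambda$. This average is positive on almost every orbit
that meets $\Sigma$, which proves the first assertion.

Let $P$ be rational. By Lemma \ref{directions} almost every orbit meets
$\Sigma$, so $T$ is hyperbolic. Fix $q\ge1$, and let $E_V$ be the ergodic
component of $T^q$ containing $\Sigma_V$. The map $T$ permutes the ergodic
components of $T^q$.

A line going from $e^+$ to $e^-$ in a fixed direction, sufficiently close to
$V$, has small $a$ and $b$. It therefore belongs to the open set
$T\Sigma_V\cap\Sigma_V$, and so $TE_V=E_V$. Next consider a side from $V$ to
$V'$. A line parallel to it, oppositely oriented and sufficiently close to
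it, belongs to $T\Sigma_{V'}\cap\Sigma_V$. So $E_{V'}=E_V$.

Thus a single $T$-invariant ergodic component of $T^q$ contains $\Sigma$, and
it has full measure. All powers of $T$ are ergodic, and $T$ is Bernoulli by
Proposition \ref{KS}(4). \qed

\subsection{Proof of Theorem \ref{main}}\label{provemain}

Write $\ell=\ell_P$ and $s=s_P$. A vertex is at distance at least $\ell$ from
each side not containing it, so \textbf{(A0)} holds.

Let $q=\lceil\pi/s\rceil\le2\pi/s$. Every interior angle is at least $s$. By
Lemma \ref{wedge}(1), the endpoints of any $q$ consecutive flights of a run
form a set of diameter at least $\ell$. The flights of a run and the chords
of its hops form a broken line, whose length $\Lambda$ thus satisfies
\[ \ell\lfloor k/q\rfloor\le\Lambda\le\sum\tau_i+2r(k-1). \]
Hence $L\ge\Lambda-3r(k-1)\ge(\ell/q-3r)k-\ell$, which is \textbf{(A1)}.

By Lemma \ref{wedge}(2), a long passage starting at $V$ either ends with a
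turn at another vertex, or visits a side not containing $V$. Its two ends are
within $2r$ of the corresponding vertices, so $\Lambda\ge\ell-4r$. Therefore
$\Lambda+4r\ge\ell\max\{1,\lfloor k/q\rfloor\}\ge\ell k/(2q)$, and
\[ \Delta\ge\frac{\ell k}{2q}-4r-3r(k-1)-\frac{4r}{s}
\ge\Big(\frac{\ell s}{4\pi}-\frac{8r}{s}\Big)k=\frac{8(r_0-r)}{s}\,k . \]
This is \textbf{(A2)}. Assertion (1) and the positivity of the entropy now
follow from Theorem \ref{general} and Proposition \ref{KS}(3).

To finish (2), let $r\le r_0/2$. Then $c_0$ can be taken independent of $r$,
and so can the constants below. A short passage ends with
$\theta^->\pi-\alpha$. The turns with $\theta^-<\pi-\alpha$ have measure
$cr$, and at each of them \eqref{monotone} gives
$|\omega^+|\ge(c_0s/r)|\omega^-|$ for vectors coming from the cone. Hence
$\int\chi\,d\mu\ge cr\log(1/r)$ for small $r$.

In the other direction, \eqref{three} gives
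$|\omega_1^+|\le Ck|\omega_0^+|/g_1$ in the cone. The cone has nonempty
interior, and the norm in it is at most $C|\omega^+|$. Also $\chi=0$ on the
orbits that never turn. Thus $\int\chi\,d\mu\le\int_\Sigma\log(Ck/g)\,d\mu$,
where $k$ is the return time to $\Sigma$. By \eqref{fg},
$\int_\Sigma\log(C/g)\,d\mu=O(r\log(1/r))$. By Kac's formula and Jensen's
inequality,
\[ \int_\Sigma\log k\,d\mu\le\mu(\Sigma)\log\frac{\mu(\cM)}{\mu(\Sigma)}=O(r\log(1/r)). \]

For (3) we use the category argument familiar from polygonal billiards
\cite{KMS}. The function $r_0$ is continuous, so the pairs in question form
an open subset of a Euclidean space. Let $\varphi$ be a continuous compactly
supported function on the space of lines. By bounded convergence, the
variance of $n^{-1}\sum_{i<n}\varphi\circ T^{ji}$ on $\cM$ is continuous in
$(P,r)$. All powers of $T$ are ergodic exactly when the infimum of these
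variances over $n$ vanishes for all $j\ge1$ and all $\varphi$ in a countable
dense family. This is a $G_\delta$ condition, and it holds on a dense set by
(1). When it holds, $\chi$ is constant, hence positive by (2), and
Proposition \ref{KS}(4) applies. \qed

\subsection{Proof of Theorem \ref{square}}\label{provesquare}

Here we verify \textbf{(A1)} and \textbf{(A2)} for the unit square when
$\kappa:=2\sqrt2\,r<1$. The sharpness is proved in Appendix \ref{islands}.

Place the origin at the center of the square. At a crossing with angle
$\vartheta$ we have $\la\zeta,\bn\ra=r\cos\vartheta-\frac12$ and
$v=\cos\vartheta\,\bt\pm\sin\vartheta\,\bn$, with the plus sign at an entry.
The length of a flight is the increment of $\la\zeta,v\ra$ along it. So each
of its two ends contributes
\[ \tfrac12\sin\vartheta-\tfrac r2\sin2\vartheta\mp\cos\vartheta\,\la\zeta,\bt\ra \]
to this length. The last terms cancel in pairs at the hops. Define the
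{\it weight} $w$ of a flight as the sum of
$\frac12\sin\vartheta-r\sin2\vartheta$ over its two ends. Then for every run
\begin{equation}\label{Lw}
L=\sum w+O(1).
\end{equation}
For a passage, write $\theta=\theta_0^+$ and $\theta'=\theta_1^-$. We have
$f^\pm=\frac r2\sin2\theta^\pm$. Also
$\la\zeta,\bt^+\ra=r\cos\theta_0^--\frac12$ at the first turn, and
$\la\zeta,\bt^-\ra=\frac12-r\cos\theta_1^+$ at the second. Therefore
\begin{align}
\Delta&=\sum w+\tfrac12(\cos\theta+\cos\theta')
-r\cos(\theta_0^+-\theta_0^-)-r\cos(\theta_1^+-\theta_1^-)\nonumber\\
&\ge\sum w+D,\qquad\text{where } D=\tfrac12(\cos\theta+\cos\theta')-2r .\label{Dw}
\end{align}

The absolute values $A\ge B\ge0$ of the two components of the velocity are
constant along a run. Note that $A-2r\ge(1-\kappa)/\sqrt2$ and
$2r(A+B)\le\kappa$. There are three kinds of flights.
\begin{itemize}
\item A {\it forward} flight goes to the next side. Its angles are acute with
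    sum $\pi/2$, and $w=\frac12(A+B)-4rAB$.
\item A {\it backward} flight goes to the previous side. Its angles are
    obtuse, and $w=\frac12(A+B)+4rAB$.
\item A {\it crossing} flight goes to the opposite side. Its angles have sum
    $\pi$ and sine $A$, and $w=A$.
\end{itemize}
Since $4AB\le(A+B)^2$, every weight is at least $(1-\kappa)/2$. With
\eqref{Lw} this proves \textbf{(A1)}. By \eqref{Dw}, \textbf{(A2)} follows
if, for every long passage, $D$ plus at most two of the weights is at least
$(1-\kappa)/\sqrt2$.

First observe that in a long passage $\cos\theta\ge-B$. Indeed, if
$\cos\theta<0$, then the first flight is crossing, or it is backward and
followed by a hop. In both cases $\sin\theta=A$, in the latter by Lemma
\ref{wedge}(2). By symmetry $\cos\theta'\ge-B$.

\vskip.2cm
\noindent{\bf Case 1.} Both cosines are negative. Only crossing flights
change the sign of the cosine. So either there are at least two of them, or
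all the flights are backward and $k\ge2$. In both cases two weights add up to
at least $A+B$. Adding $D\ge-B-2r$ leaves at least $A-2r$.

\vskip.2cm
\noindent{\bf Case 2.} One of the cosines is nonnegative, and there is a
crossing flight. That cosine is at least $B$, so $D\ge-2r$. The crossing
flight has weight $A$.

\vskip.2cm
\noindent{\bf Case 3.} In the remaining case all the flights are forward. If
$k$ is odd, then $\theta'=\pi/2-\theta$ and
\[ D+w=(A+B)\big(1-2r(A+B)\big)\ge1-\kappa . \]
Let $k$ be even, so that $\theta'=\theta$. Write $\cc=\cos\theta$ and
$\sn=\sin\theta$. Let $b_0$ be the value of $b$ for the first flight, and let
$b_i$ be the position along its side at which a hop after the $i$-th flight
would land. That arc is a hop if $b_i<1$ and a turn if $b_i>1$. Elementary
geometry gives
\begin{equation}\label{drift1}
b_{2i+1}=(1-b_{2i})\,\sn/\cc+2r\cc,\qquad
b_{2i+2}=(1-b_{2i+1})\,\cc/\sn+2r\sn ,
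\end{equation}
and hence
\begin{equation}\label{drift2}
b_{2i+2}=b_{2i}+d,\qquad d=\frac{(\cc-\sn)\big(1-2r(\cc+\sn)\big)}{\sn}.
\end{equation}
Since $b_0<1<b_k$, we have $d>0$. So $\cc>\sn$, and $D=A-2r$.

\vskip.2cm
This proves \textbf{(A2)}, and Theorem \ref{general} gives the first
assertion of Theorem \ref{square}. \qed

\appendix

\section{Elliptic islands beyond the threshold}\label{islands}

We prove the second assertion of Theorem \ref{square}. For $l\ge1$ put
\[ r_l=\frac{\sqrt2}{3+\cos(\pi/2l)} . \]
These numbers are less than $1/2$ and decrease to $\sqrt2/4$, so it is enough
to prove the following.

\begin{pro}
Every neighborhood of $r_l$ contains a set of positive measure of radii for
which the map $T$ of the unit square is not ergodic.
\end{pro}

\begin{proof}
Let $r$ range over a small closed interval centered at $r_l$, and define
$\Omega$ near $\pi/(2l)$ by $\cos\Omega=\sqrt2/r-3$. We construct a periodic
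orbit in which $2l$ turns at consecutive vertices alternate with a long run
of forward flights.

\vskip.2cm
\noindent{\bf Step 1: the turns.} Consider forward flights with entry angles
$\theta_i$ near $\pi/4$, and write $\cc_i=\cos\theta_i$,
$\sn_i=\sin\theta_i$. A turn between the flights $i-1$ and $i$ has
$\theta^-=\pi/2-\theta_{i-1}$ and $\theta^+=\theta_i$. By \eqref{center} it
exists exactly when $\sn_{i-1}^2+\cc_i^2<1$, that is, when
$\theta_{i-1}<\theta_i$. It starts at $a=r(\cc_{i-1}+\cc_i)$ and ends at
$b=r(\sn_{i-1}+\sn_i)$. So the flight $i$ joins two such turns when
\begin{equation}\label{recur}
\cc_i(1-r\cc_i-r\cc_{i+1})=\sn_i(1-r\sn_i-r\sn_{i-1}).
\end{equation}
The linearization of \eqref{recur} at $\theta_i\equiv\pi/4$ is
$u_{i+1}+u_{i-1}=2\cos\Omega\cdot u_i$. Take the solution of \eqref{recur}
with $\theta_0=\pi/4$ and $\theta_1=\pi/4+\eps\sin\Omega$. For $|i|\le l+1$
it is analytic in $(\eps,r)$, and
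\[ \theta_{-i}=\pi/2-\theta_i,\qquad \theta_i=\pi/4+\eps\sin i\Omega+O(\eps^2). \]
For small $\eps>0$ we have $\theta_{-l}<\dots<\theta_l$ and
$\theta_{l+1}<\theta_l$. This gives $2l$ consecutive turns. The first one
starts with angle $\theta_l$ at $a=b_0:=r(\sn_{l-1}+\sn_l)$, and the last one
ends with angle $\theta_l$ at $b=b_0$.

\vskip.2cm
\noindent{\bf Step 2: the run.} Continue by \eqref{drift1} with
$\theta=\theta_l$. Then $d=2(\kappa-1)\,\eps\sin l\Omega+O(\eps^2)$, which is
positive because now $\kappa>1$. The $2m$-th flight exits with angle
$\theta_l$ at the position $b_{2m}-2r\sn_l$. It reproduces the first turn, up
to a rotation $\mathcal R$ of the square, if this position is $1-b_0$. By
\eqref{drift2} this means
\begin{equation}\label{closing}
md=1-2b_0+2r\sn_l .
\end{equation}
The right side equals $1-\sqrt2\,r+O(\eps)$. For large $m$, the implicit
function theorem gives a solution $\eps=\eps_m(r)>0$, which is analytic in
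$r$ and tends to zero uniformly.

We must check that $b_i<1$ for $0<i<2m$. By \eqref{recur},
$b_1=1+r(\cc_l-\cc_{l+1})<1$, and so $b_2>2r\sn_l$. Then \eqref{closing}
gives $b_{2m-2}=1-(b_2-2r\sn_l)<1$. The even terms increase and the odd terms
decrease, so all the intermediate arcs are hops. We have found a fixed point
of the area-preserving map $\mathcal R^{-1}T^n$, where $n=2l+2m-1$, and this
map is analytic near it.

\vskip.2cm
\noindent{\bf Step 3: stability.} Let $Z$ be the matrix which carries
$(\omega,J)$ across the $2l$ turns. As $m\to\infty$, we have $g\to r/2$ at
these turns, and $\Delta+g_0+g_1\to\sqrt2-3r=r\cos\Omega$ between them. By
\eqref{turn} and \eqref{three}, $Z$ stays bounded and
\[ Z_{12}\to\frac2r\cdot\frac{\sin2l\Omega}{\sin\Omega}. \]
The trace of the derivative at the fixed point is
$-(\operatorname{tr}Z+LZ_{12})$, where $L$ is the optical length of the run.
The weights of its flights tend to $(1-\kappa)/\sqrt2<0$, so $L\to-\infty$ by
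\eqref{Lw}.

The function $\sin2l\Omega$ changes sign at $r_l$. Hence, for a fixed large
$m$, the trace is greater than $2$ at one end of our interval and less than
$-2$ at the other. Being analytic in $r$, it is strictly monotone with
nonzero derivative and values in $(-2,2)$ on some subinterval. For almost
every $r$ there, the fixed point is elliptic with a Diophantine rotation
number.

By R\"ussmann's theorem \cite{Ru02}, such a fixed point of an analytic
area-preserving map is Lyapunov stable. Since $\mathcal R$ commutes with $T$,
we have $(\mathcal R^{-1}T^n)^4=T^{4n}$. So the point has arbitrarily small
$T^{4n}$-invariant neighborhoods. The union of the $4n$ images of a small one
is a $T$-invariant set whose measure is positive but not full.
\end{proof}

\end{document}
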